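# Sharpening Zhu's theorem on the iterates of $M_1$: levels, predicates and scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that $L_{u_\omega}[\mathcal O]$, where $\mathcal O$ is the universal $\Sigma^1_3$ set of ordinals below $u_\omega$, is the universe of the direct limit $M_\infty$ of the countable iterates of $M_1$, cut at $u_\omega$. We strengthen this in three ways. The equality holds at every $u_n$. The predicate $\mathcal O$ is interdefinable with $\{u_n:1\le n<\omega\}$. The sharp codes can be replaced by an arbitrary $\Delta^1_3$ scale in the description of the bounded sets of $M_\infty$. We also refute both conjectures in Zhu's paper and answer its remaining question.

## 1. Introduction

We work in ZFC + $\boldsymbol\Delta^1_2$-determinacy. Let $u_1<u_2<\cdots$ be the uniform indiscernibles. Let $\mathrm{WO}_\omega=\bigcup_m\mathrm{WO}_m$ be the set of sharp codes $w$ for ordinals $|w|<u_\omega$, and put
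$$\mathcal O=\{(\ulcorner\varphi\urcorner,|w|):\varphi\text{ is }\Sigma^1_3,\ w\in \mathrm{WO}_\omega,\ \varphi(w)\}.$$
Let $T_2$ be the Martin–Solovay tree, and let $L_{\kappa_3^x}[T_2,x]$ be the least admissible set containing $T_2$ and $x$. Let $M_\infty$ be the direct limit of the countable nondropping iterates of $M_1$. Define $M_\infty(x)$ likewise from $M_1(x)$.

### Previous results

Hjorth [5] showed that the Woodin cardinal of $M_\infty$ is $u_\omega$. The theorem we improve is the following.

**Theorem (Zhu [12]).** *$L_{u_\omega}[\mathcal O]=L_{\kappa_3}[T_2]\cap V_{u_\omega}$ is the universe of $M_\infty|u_\omega$.*

Zhu observed that $\mathcal O$ is not definable over this universe. He also showed that each $u_n$ is in the range of the direct limit map of $M_1$. Chan, Müller, Schlutzenberg and Siskind [3, §5] recently elaborated on his work to characterize the pointwise image of $M_1|\delta^{M_1}$. For the full model $L[T_2]$, Hjorth [4] proved independence of the scale, and Atmai and Sargsyan [1] proved that $L[T_2]=L[M_\infty^\#]$. To my knowledge, the three problems in [12, §6] have remained open.

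### New results

Zhu's theorem is the case $\lambda=u_\omega$ of our first result.

**Theorem A.** *For $2\le n<\omega$ we have $M_\infty|u_n\prec M_\infty|u_\omega$. Let $\lambda\le u_\omega$ be an uncountable limit cardinal of $M_\infty$, for example $\lambda=u_n$ with $1\le n\le\omega$. Then $L_\lambda[\mathcal O]$ is the universe of $M_\infty|\lambda$. A bounded subset of $\lambda$ lies in $M_\infty$ iff it is $\Delta^1_3$ in an ordinal below $\lambda$.*

The second result identifies what the predicate $\mathcal O$ adds. Put $U=\{u_n:1\le n<\omega\}$.

**Theorem B.** *The structures $(L_{u_\omega}[\mathcal O];\in,\mathcal O)$ and $(M_\infty|u_\omega;U)$ are definable from each other without parameters. Consequently $L[T_2]=M_\infty[U]$.*

The third removes the dependence on sharp codes. Let $C$ be a good universal $\Pi^1_2$ set. Let $\vec\psi$ be any $\Delta^1_3$ scale on $C$ whose norms are regular, that is, onto ordinals. For $\vec j=(j_0,\dots,j_l)$ put
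$$O_{\vec j}=\{(\ulcorner\varphi\urcorner,\psi_{j_0}(x_0),\dots,\psi_{j_l}(x_l)):\varphi\text{ is }\Sigma^1_3,\ \vec x\in C^{l+1},\ \varphi(\vec x)\}.$$

**Theorem C.** *A bounded subset of $u_\omega$ lies in $M_\infty$ iff it is a section $\{\xi:(\ulcorner\varphi\urcorner,\xi,\vec\eta)\in O_{\vec j}\}$ of some $O_{\vec j}$. If every norm has length less than $u_\omega$, then the universe of $M_\infty|u_\omega$ is $\bigcup_{\vec j}L_{u_\omega}[O_{\vec j}]$.*

By [5], the length condition holds when the norms are $\Game({<}\omega^2\text{-}\Pi^1_1)$, as they are in Zhu's Question 6.3.

**Theorem D.**

1. *There is $d:u_\omega\to\omega$, definable over $M_\infty|u_\omega$ without parameters, such that $d(u_n)=n$ for all $n\ge2$.*
2. *For every real $x$ there is a real $y$ such that $\kappa_3^y=\kappa_3$ and $(u_n^+)^{M_\infty(x)}<(u_n^+)^{M_\infty(y)}$ for all $n\ge1$.*
3. *There is a $\Delta^1_3$ scale $\vec\psi$ on $C$ with $\Game({<}\omega^2\text{-}\Pi^1_1)$ norms such that $L_{u_\omega}[\mathcal O_{\vec\psi}]$ contains a real outside $M_\infty$. Here $\mathcal O_{\vec\psi}=\{(j,\psi_j(x),\ulcorner\varphi\urcorner):\varphi\text{ is }\Sigma^1_3,\ x\in C,\ \varphi(x)\}$.*

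Part 1 refutes Conjecture 6.1 of [12], which says that each subset of $u_\omega$ in $M_\infty$ contains almost all or almost none of the $u_n$. The set $\{\gamma:d(\gamma)\text{ is even}\}$ is a counterexample.

Part 2 refutes both implications of Conjecture 6.2, which says that $\kappa_3^x\le\kappa_3^y$ iff $(u_n^+)^{M_\infty(x)}\le(u_n^+)^{M_\infty(y)}$ for all large $n$.

Part 3 answers Question 6.3 negatively as posed. Theorem C gives a positive answer for a corrected predicate.

The main new tool is an exact description of $u_n$ by a Skolem hull in $M_\infty$ (Theorems 3.3 and 3.5). We use Zhu's theorem as an input. We do not treat the higher projective levels.

## 2. Background

### Descriptive set theory

Write $\mathbb A_x=L_{\kappa_3^x}[T_2,x]$, $\mathbb A=\mathbb A_0$ and $\kappa=\kappa_3$. Formulas over these sets may mention $T_2$, and the levels $L_\zeta[T_2]$ we use are large enough to contain $T_2$. The complexity of relations on $u_\omega$ is measured in sharp codes, and finite sequences are coded by Gödel pairing. *Bounded* means bounded in $u_\omega$ unless stated otherwise. We write $\Sigma^1_3({<}u_\omega)$ for $\Sigma^1_3$ with parameters from $u_\omega$.

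**(K)** (Becker–Kechris, Kechris–Martin [2, 6]; see [12, Theorem 2.1].) *A relation $R(\vec\alpha,x)$ on $u_\omega$ and $\mathbb R$ is $\Pi^1_3$ iff it is uniformly $\Sigma_1$ over $\mathbb A_x$. The translations are effective.*

We use the following standard companions of (K); see [6, 7].

* On these spaces, $\Pi^1_3$ is normed and closed under both quantifiers over $u_\omega$.
* Every $\Sigma^1_3$ set of reals is the projection of a tree on $\omega\times u_\omega$ that is a $\Sigma_1$-definable element of $\mathbb A$.
* Every $p\in\mathbb A$ is $\Sigma_1$-definable from some $\mu<u_\omega$, by a definition valid in all $\mathbb A_x$. Relations that are uniformly $\Pi_1$ in $p$ are then $\Sigma^1_3(\mu)$.
* $\mathbb R\cap\mathbb A_x=\mathbb R\cap M_1(x)$ is countable, and $\mathbb R\setminus M_1$ is $\Sigma^1_3$.

Together with (K), Zhu's theorem gives:

**(Z)** *For bounded $a$, we have $a\in M_\infty\iff a\in\mathbb A\iff a$ is $\Sigma^1_3({<}u_\omega)$.*

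Call an ordinal *basic* if it is the least element of a nonempty lightface $\Sigma^1_3$ subset of $u_\omega$.

### Mice

The following facts are standard [10, 11]. Let $\mathcal F$ be the system of countable nondropping iterates of $M_1$, with maps $\pi_{NP}$ and $\pi_{N\infty}$. Each $N\in\mathcal F$ has the form $L[N|\delta^N]$ with $\delta^N$ countable. Any two members have a common normal iterate, and the maps $\pi_{NP}$ fix every $u_i$. We write $\delta=u_\omega$.

Call $N$ *stable* for a finite set $s$ of ordinals if every $\pi_{NP}$ fixes $s$ pointwise. Such $N$ exist, and their iterates in $\mathcal F$ are stable too. Put $\alpha^*=\pi_{N\infty}(\alpha)$ for any $N$ stable for $\alpha$. The map $*$ is strictly increasing. The theory of Silver indiscernibles for $L[N|\delta^N]$ gives, by elementarity:

**(I)** *$M_\infty|u_i^*\prec M_\infty$. The ordinal $u_i^*$ is not the value of a Skolem term of $M_\infty$ at smaller ordinals and larger $u_j^*$. Every subset of $\delta$ in $M_\infty$ is definable from an ordinal below $\delta$ and finitely many $u_j^*$.*

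Let $\mathbb B^N\subseteq N|\delta^N$ be Woodin's extender algebra, and let $\mathbb B=\mathbb B^{M_\infty}$. In $N$, the algebra $\mathbb B^N$ is complete and $\delta^N$-c.c., and it is definable over $N|\delta^N$. Every real is generic for the extender algebra of some iterate $P\in\mathcal F$ of $N$. It then lies in a $\mathrm{Col}(\omega,\delta^P)$-extension of $P$.

**(B)** ([10, §6].) *Let $\mathcal T$ be a normal tree of limit length on a 1-small premouse. At most one cofinal wellfounded branch has a Q-structure, and that Q-structure is a level of $L[\mathcal M(\mathcal T)]$. If $b,c$ are nondropping cofinal wellfounded branches and $i_b(\xi)=i_c(\xi)<\delta(\mathcal T)$, then $i_b\restriction\xi=i_c\restriction\xi$.*

$\mathrm{Hull}_1^W(X)$ denotes the set of elements $\Sigma_1$-definable over $W$ from members of $X$. An ordinal is *closed* if it is primitive recursively closed.

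## 3. Locating $u_n$ in $M_\infty$

Fix $n\ge2$. The first lemma adapts Hjorth's bad sequence argument [5], as presented in [12, §4], to arbitrary parameters below $u_n$.

**Lemma 3.1.** *Let $\theta$ be closed with $u_1\le\theta<u_n$, and let $s\subseteq\theta$ be finite. Then*
$$\mathrm{Hull}_1^{M_\infty|\theta^*}(s^*\cup\{\delta\})\cap\delta\subseteq u_n.$$

*Proof.* Fix $N$ stable for $s\cup\{\theta\}$, and a real $z$ coding $N|(\delta^N)^{+N}$.

Let $\eta>(\delta^N)^{+N}$ be closed and let $t\subseteq\eta$ be finite. An *$(\eta,t)$-stack* is a finite sequence $W_0,\mathcal T_0,W_1,\dots,W_l$ with $W_0=N|\eta$ such that:

* $\mathcal T_m$ is a normal degree $0$ tree on $W_m$, of length less than $\eta$, with last model $W_{m+1}$;
* all models of $\mathcal T_m$ have height at most $\eta$;
* the main branch of $\mathcal T_m$ does not drop, and its embedding $i_m$ fixes $t$ pointwise.

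Thus $W_m$ is the level of $L[W_m|\delta^{W_m}]$ of height $\eta$. Put
$$\gamma(W)=\sup\big(\mathrm{Hull}_1^W(t\cup\{\delta^W\})\cap\delta^W\big).$$
A *node* is a stack together with an ordinal $\beta<\gamma(W_l)$. A second node is *below* it if the second stack extends the first and the second ordinal is less than the image of $\beta$.

*Claim. For countable $\eta$, this relation is wellfounded.*

Suppose not. We obtain an infinite stack and, for all large $m$, ordinals $\beta_m<\gamma(W_m)$ with $\beta_{m+1}\le i_m(\beta_m)$. The inequality is strict infinitely often.

Let $\mathcal U$ be a proper initial segment of $\mathcal T_m$ of limit length, and let $c$ be any cofinal wellfounded branch of $\mathcal U$. There are two alternatives. Either $c$ has a Q-structure, or $c$ does not drop and $i_c(\delta^{W_m})=\delta(\mathcal U)$. In the second, $\mathcal M_c$ is a level of $L[\mathcal M(\mathcal U)]$ of height at least $\eta$ in which $\delta(\mathcal U)$ is Woodin.

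Suppose $\delta(\mathcal U)<\delta^{W_{m+1}}$. The model $W_{m+1}$ inherits from $M_1$ the property that each $\xi<\delta^{W_{m+1}}$ fails to be Woodin in some level of $L[W_{m+1}|\xi]$ of height below $\delta^{W_{m+1}}$. This excludes the second alternative. By (B), $c$ is the branch chosen in $\mathcal T_m$.

Suppose instead that $\delta(\mathcal U)=\delta^{W_{m+1}}$. Then $\mathcal U$ is $\mathcal T_m$ without its last model. In both alternatives $W_{m+1}\trianglelefteq\mathcal M_c$, because $\delta(\mathcal U)$ is Woodin in $W_{m+1}$.

We can therefore play all the trees against the strategy of $N$, in the iteration game that allows dropping to an initial segment between rounds. In round $m$ we drop to $W_m$ and play $\mathcal T_m$. The strategy can change only the final branch, and the resulting model has $W_{m+1}$ as an initial segment.

Only finitely many drops occur. So for large $m$ the strategy gives maps $i'_m:W_m\to W_{m+1}$, with wellfounded direct limit. Hence $i'_m$ fixes $t$ for all large $m$. It then agrees with $i_m$ on the hull defining $\gamma(W_m)$, and by (B) on all of $\gamma(W_m)$. The $\beta_m$ now make the direct limit illfounded. This proves the claim.

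The claim is a $\Pi^1_2(z)$ statement. So it holds in $V[g]$, where $g$ is $\mathrm{Col}(\omega,\theta)$-generic. There the relation on $(\theta,s)$-nodes is wellfounded and $\Sigma^1_1(z,g)$ in the codes. By $\Sigma^1_1$-boundedness, its rank is less than
$$\omega_1^{L[z,g]}=(\theta^+)^{L[z]}<u_n.$$

Now consider a genuine normal iteration from $P$ to $P'$ in $\mathcal F$, where $P$ is an iterate of $N$. Regard it as a degree $0$ tree on $P|\theta$. Its nondropping models embed into the corresponding images of $P|\theta$, by factor maps that are the identity up to the Woodin cardinal. By stability those images have height $\theta$. Its dropping models are countable. So all its models have height at most $\theta$, and its last model is $P'|\theta$. Its embedding $i$ agrees with $\pi_{PP'}$ below $\delta^P$, and $\alpha\le i(\alpha)\le\pi_{PP'}(\alpha)=\alpha$ for $\alpha\in s$. Thus finite genuine iterations of $N$ give $(\theta,s)$-stacks.

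A node consisting of such an iteration to $P$ and an ordinal $\beta$ has rank at least $\pi_{P\infty}(\beta)$. This follows by induction, since every smaller ordinal equals $\pi_{P'\infty}(\beta')$ for some normal iterate $P'$ of $P$. Hence $\pi_{N\infty}(\beta)<u_n$ for all $\beta<\gamma(N|\theta)$. The hull in the lemma is the pointwise image of $\mathrm{Hull}_1^{N|\theta}(s\cup\{\delta^N\})$, so we are done. ∎

**Lemma 3.2.** *There is a function $\beta\mapsto b_\beta\in\mathbb B$ on the ordinals, primitive recursive in $M_\infty|u_{n-1}^*$ and $u_1^*,\dots,u_{n-1}^*$, with pairwise disjoint values, such that $b_{\alpha^*}\ne0$ for all $\alpha<u_n$.*

*Proof.* Put $v=u_{n-1}$. We assign to each real $y$ a binary relation $E_y$ on $v$, uniformly definable over $L_v[y]$ from $y,u_1,\dots,u_{n-2}$.

Read $y$ as a Skolem term $\tau$ together with an Ehrenfeucht–Mostowski theory. Code the ordinal-valued terms in indiscernibles indexed by $v+\omega$ by nonzero ordinals below $v$. Let $0$ code $\tau$ applied to the indiscernibles with indices $u_1,\dots,u_{n-1}$. Let $E_y$ be the strict comparison of terms given by the theory. If $y=\langle\ulcorner\tau\urcorner,x^\#\rangle$, then $0$ has $E_y$-rank $\tau^{L[x]}(x,u_1,\dots,u_{n-1})$. So every $\alpha<u_n$ occurs as this rank for some $y$.

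Work in $N\in\mathcal F$, and let $\dot y$ name the generic real. The values $[\![\zeta\,E_{\dot y}\,\xi]\!]$ are definable over the ZFC model $N|v$. Define by recursion
$$r_\beta(\xi)=\bigwedge_{\zeta<v}\Big(\neg[\![\zeta\,E_{\dot y}\,\xi]\!]\vee\bigvee_{\beta'<\beta}r_{\beta'}(\zeta)\Big),\qquad b^N_\beta=r_\beta(0)\wedge\neg\bigvee_{\beta'<\beta}r_{\beta'}(0).$$
Then $b^N_\beta$ is the Boolean value of "$0$ has rank $\beta$", so these values are pairwise disjoint. Define $b_\beta$ in $M_\infty$ in the same way, using the $u_i^*$.

Given $\alpha<u_n$, choose $y$ giving rank $\alpha$. Choose $N$ stable for $\alpha$ over which $y$ is generic. Then $b_{\alpha^*}=\pi_{N\infty}(b^N_\alpha)\ne0$. ∎

Put $\Theta=\sup_{\alpha<u_n}\alpha^*$, which is a closed ordinal, and
$$H_n=\mathrm{Hull}_1^{M_\infty|\Theta}\big(u_n\cup\{\delta,u_1^*,\dots,u_{n-1}^*\}\big).$$
Note that $H_n\in M_\infty$. The function $\beta\mapsto b_\beta$ on $\Theta$ is $\Sigma_1$ over $M_\infty|\Theta$ in $u_1^*,\dots,u_{n-1}^*$.

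**Theorem 3.3.** *$H_n\cap\delta=u_n$, and $\alpha^*\in H_n$ for all $\alpha<u_n$.*

*Proof.* All hulls are taken in $M_\infty|\Theta$. Let $X=\mathrm{Hull}_1(\{\alpha^*:\alpha<u_n\}\cup\{\delta\})$. A $\Sigma_1$ definition is already witnessed in some $M_\infty|\theta^*$ with $\theta<u_n$ closed. So $X\cap\delta\subseteq u_n$ by Lemma 3.1.

For $\alpha<u_n$, the order type of $\{\beta<\alpha^*:b_\beta\ne0\}$ is less than $\delta$, by the chain condition. It belongs to $X$, and it is at least $\alpha$ by Lemma 3.2. So $X\cap\delta$ is cofinal in $u_n$.

Let $H=\mathrm{Hull}_1(X\cup u_n)$ and let $\xi\in H\cap\delta$. Evaluating the definition of $\xi$ in a large enough $M_\infty|\theta^*$ gives a partial function $f\in X$ from $\delta$ to $\delta$, and some $\beta<u_n$, with $f(\beta)=\xi$. Choose $\beta'\in X\cap\delta$ above $\beta$. Since $\delta$ is regular in $M_\infty$, we have $\xi\le\sup f[\beta']\in X\cap\delta$. Therefore $H\cap\delta=u_n$. It follows that $H\cap(M_\infty|\delta)=M_\infty|u_n$.

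In particular, $b_{\alpha^*}\in M_\infty|u_n\subseteq H_n$ for every $\alpha<u_n$. Since $\alpha^*$ is the unique $\beta$ with $b_\beta=b_{\alpha^*}$, we get $\alpha^*\in H_n$. Thus $H=H_n$. ∎

**Corollary 3.4.** *$M_\infty|u_n\prec M_\infty|\delta$, so $u_n$ is a limit cardinal of $M_\infty$. If $A\subseteq\delta$ is in $M_\infty$, then $(M_\infty|u_n;A\cap u_n)\prec(M_\infty|\delta;A)$ for all large $n$.*

*Proof.* We have $M_\infty|\delta\in H_n$. By (I), $A\in H_n$ for all large $n$. ∎

So the $u_n$ do eventually lie in every club of $\delta$ in $M_\infty$. Nevertheless $M_\infty$ can tell them apart, as we now show.

Let $\sigma:Q_n\to M_\infty|\Theta$ invert the transitive collapse of $H_n$. It is $\Sigma_1$-elementary, it is the identity on $M_\infty|u_n$, and $\sigma(u_n)=\delta$. By condensation for relative constructibility, $Q_n$ is a level of $L[M_\infty|u_n]$. Its height is less than $\delta$. Put $\bar u_i=\sigma^{-1}(u_i^*)$ and $p_n=\{\bar u_1,\dots,\bar u_{n-1}\}$.

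**Theorem 3.5.** *One parameter-free formula defines $(Q_n,p_n)$ from $u_n$ over $M_\infty|\delta$, for all $n\ge2$. Specifically:*

1. *$Q_n$ is the first level of $L[M_\infty|u_n]$ over which some antichain of $\mathbb B$ that is an unbounded subset of $M_\infty|u_n$ is definable with parameters.*
2. *$p_n$ is the least finite set $p$ of ordinals such that $Q_n=\mathrm{Hull}_1^{Q_n}((u_n+1)\cup p)$. Here $p<q$ means $\max(p\triangle q)\in q$.*

*Proof.* (1) The antichain $\{b_\beta:\beta\in H_n\}\setminus\{0\}$ is contained in $M_\infty|u_n$ and is $\Sigma_1$ over $Q_n$. In $M_\infty$ it is in bijection with $\{\beta\in H_n:b_\beta\neq0\}$. This set has order type at least $u_n$, by Lemma 3.2 and Theorem 3.3. Since $u_n$ is a cardinal of $M_\infty$, the antichain is unbounded in $M_\infty|u_n$.

Now let $A\subseteq M_\infty|u_n$ be an antichain definable over an earlier level. Then $A\in Q_n$, so
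$$(M_\infty|u_n;A)\prec(M_\infty|\delta;\sigma(A)).$$
Hence $\sigma(A)$ is an antichain of $\mathbb B$. It is bounded by the chain condition, so $A$ is bounded in $M_\infty|u_n$.

(2) The set $p_n$ generates $Q_n$ by the definition of $H_n$. Suppose $p<p_n$ also does, and let $\bar u_i=\max(p\triangle p_n)$. Then $\bar u_i$ is $\Sigma_1$-definable in $Q_n$ from smaller ordinals and $\bar u_{i+1},\dots,\bar u_{n-1}$. Apply $\sigma$. The canonical $\Sigma_1$ Skolem function is upward absolute from $M_\infty|\Theta$ to $M_\infty$, so this contradicts (I). ∎

**Proof of Theorem D(1).** Apply the definitions in Theorem 3.5 inside $M_\infty|\delta$ to an arbitrary $\gamma$ in place of $u_n$. Let $d(\gamma)=|p|+1$ if they produce a pair $(Q,p)$, and let $d(\gamma)=0$ otherwise. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Corollary 3.4 gives the first assertion and shows that $u_n$ is a limit cardinal of $M_\infty$ for $n\geq 2$. So is $u_1=\omega_1$. Indeed, each countable $\alpha$ lies below the least measurable cardinal of some $N\in\mathcal F$, and then $(\alpha^+)^{M_\infty}=(\alpha^+)^N$ is countable.

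Fix $\lambda$. The universe of $M_\infty|\lambda$ consists of the sets of hereditary size less than $\lambda$ in $M_\infty$. For $\beta<\lambda$ we have $\mathcal O\cap(\omega\times\beta)\in M_\infty$ by (Z). Hence $L_\beta[\mathcal O]\in M_\infty|\lambda$.

Conversely, let $\omega\le\eta<\lambda$. List the subsets of $\eta$ in $\mathbb A$, without repetition and in order of construction, as $a^\eta_0,a^\eta_1,\dots$. The relations

* "$a^\eta_\xi$ exists and $\alpha\in a^\eta_\xi$",
* "$a^\eta_\xi$ exists and $\alpha\notin a^\eta_\xi$"

are $\Sigma_1$ over $\mathbb A$. So they are $\Pi^1_3$ in $(\eta,\xi,\alpha)$.

Suppose $a^\eta_\xi$ existed for $\xi=(\eta^{++})^{M_\infty}$. The sequence of its predecessors would be coded by a bounded set in $\mathbb A$. By (Z) it would lie in $M_\infty$, contradicting GCH there. So every $a\subseteq\eta$ in $M_\infty$ is $a^\eta_\xi$ for some $\xi<(\eta^{++})^{M_\infty}<\lambda$.

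Thus $a$ is $\Delta^1_3$ in the ordinal $\langle\eta,\xi\rangle<\lambda$. Moreover, for a fixed $\varphi$,
$$a=\{\alpha<\eta:(\ulcorner\varphi\urcorner,\langle\eta,\xi,\alpha\rangle)\notin\mathcal O\}\in L_\lambda[\mathcal O].$$
Every element of $M_\infty|\lambda$ is decoded from such an $a$ by a transitive collapse in fewer than $\lambda$ steps, so it too lies in $L_\lambda[\mathcal O]$. The remaining implication is part of (Z). ∎

For Theorem B we need one further result of Zhu [12, Lemma 4.8 and the proofs of Lemma 5.3 and Theorem 5.5].

**(Z′)** *There are a term $\rho$, ordinals $\delta_n$ cofinal in $\delta$, and strictly increasing maps $f_n:\delta_n\to u_{n+1}$ with the following properties. The ordinal $\delta_n$ is uniformly definable in $M_\infty$ from $(u_1^*,\dots,u_n^*)$. The map $f_n$ is $\Delta^1_3$ in a basic ordinal. Whenever $\pi_{N\infty}(\beta)<\delta_n$,*
$$f_n(\pi_{N\infty}(\beta))=\rho^N(\beta,(u_1,\dots,u_n)).$$

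Taking $N$ stable for $f_n(\alpha)$, we see that $f_n(\alpha)^*=\rho^{M_\infty}(\alpha,(u_1^*,\dots,u_n^*))$. Call this ordinal $\rho_n(\alpha)$.

**Proof of Theorem B.** The set $U$ is $\Sigma^1_3$, so it is a section of $\mathcal O$. The extender sequence of $M_\infty|\delta$ is definable over its universe without parameters, by Steel's theorem that this holds of $M_1|\delta^{M_1}$ (see [9, §1]). It remains to define $\mathcal O$ over $(M_\infty|\delta;U)$.

Let $\mathsf T$ be the theory of $M_\infty$ with parameters from $\delta$ and constants for the $u_i^*$. The map $\sigma$ embeds $Q_n|\bar u_{n-1}$ elementarily into $M_\infty|u_{n-1}^*\prec M_\infty$. So $(Q_n,p_n)$ determines the part of $\mathsf T$ that uses only parameters below $u_n$ and $u_1^*,\dots,u_{n-2}^*$. By Theorem 3.5, $\mathsf T$ is definable over $(M_\infty|\delta;U)$. We now define $\mathcal O$ from $\mathsf T$.

For a $\Sigma^1_3$ formula $\varphi$ and $m<\omega$, let $R=R_{\varphi,m}$ consist of the tuples $\vec\alpha$ that have codes $\vec w$ in $\mathrm{WO}_1\cup\dots\cup\mathrm{WO}_m$ with $\varphi(\vec w)$. Every bounded $\Sigma^1_3$ relation has this form. Let $\hat R(\vec\alpha)$ say that collapsing the Woodin cardinal to $\omega$ forces such codes to exist. The codes are evaluated using $u_1,\dots,u_m$ in $N\in\mathcal F$, and using $u_1^*,\dots,u_m^*$ in $M_\infty$.

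If $N\models\hat R(\vec\alpha)$, then $R(\vec\alpha)$ holds by upward $\Sigma^1_3$ absoluteness. The converse holds when $N$ is stable for $\vec\alpha$: make the codes and a witness generic over an iterate, and pull back. Consequently:

* (a) $R(\vec\alpha)$ iff $M_\infty\models\hat R(\vec\alpha^*)$.
* (b) If $M_\infty\models\exists\zeta\,\hat R(\vec\beta^*,\zeta)$, then $\alpha=\min\{\alpha':R(\vec\beta,\alpha')\}$ exists, and the least such $\zeta$ is $\alpha^*$.

For (b), first take $N$ stable for $\vec\beta$ to see that $\alpha$ exists. Then take $N$ stable for $\alpha$ as well.

Fix $\eta<\delta$. Given $n$ with $\delta_n\ge\eta$, and relations $S,R$ of the above form, compute in $M_\infty$
$$\nu=\min\{\zeta:\hat S(\zeta)\},\qquad e(\alpha)=\min\{\zeta:\hat R(\nu,\rho_n(\alpha),\zeta)\}.$$
Call $e$ a *candidate* if it is defined and strictly increasing on $\eta$.

By (b), a candidate takes its values in the range of $*$. Since it is strictly increasing, $e(\alpha)\ge\alpha^*$ for all $\alpha<\eta$. By (Z′) and (b), $*\restriction\eta$ is itself a candidate: let $S$ define the basic parameter, and let $R$ define $f_n^{-1}$ from it. So $*\restriction\eta$ is the pointwise least candidate.

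Candidates are indexed by integers, and $\mathsf T$ decides which indices give candidates and how they compare. By (a), $(\ulcorner\varphi\urcorner,\alpha)\in\mathcal O$ iff $M_\infty\models\hat R_{\varphi,m}(e(\alpha))$ for some $m$, where $e$ is the least candidate on $\alpha+1$. This defines $\mathcal O$ from $\mathsf T$.

Finally, $T_2$ is $\Delta^1_3$ and $\mathcal O$ is definable over $\mathbb A$. Hence $L[T_2]=L[\mathcal O]=M_\infty[U]$. ∎

## 5. Arbitrary scales

Let $\mathbb H$ be the set of elements of $\mathbb A$ that are $\Sigma_1$-definable from finitely many basic ordinals. The next lemma uses the stage counting of [7, Lemma 8.2] and [12, §5].

**Lemma 5.1.** *$\mathbb H\cap\kappa$ is cofinal in $\kappa$. Every bounded set that is $\Pi_1$ over $\mathbb A$ in parameters from $\mathbb H$ belongs to $\mathbb H$.*

*Proof.* Let $\zeta<\kappa$ be defined by a $\Sigma_1$ formula $\chi(\,\cdot\,,\alpha)$, where $\alpha<u_k$. For $\beta<u_k$, let $t(\beta)$ be the least $\xi<\kappa$ with $L_\xi[T_2]\models\exists v\,\chi(v,\beta)$, if there is one.

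The domain of $t$ is a bounded $\Pi^1_3$ set, so it is in $\mathbb A$ by (Z). By admissibility, $t\in\mathbb A$. The prewellordering induced by $t$ lies in $M_\infty|\delta$, so $\nu=\mathrm{otp}(\mathrm{ran}\,t)<u_\omega$.

The set $\mathrm{ran}\,t$ is $\Delta_1$ without parameters. So "$\xi<\nu$" is $\Sigma_1$, and $\nu$ is basic. The least $\zeta'$ with $\mathrm{otp}(\zeta'\cap\mathrm{ran}\,t)=\nu$ belongs to $\mathbb H$, and $\zeta'>t(\alpha)\ge\zeta$.

For the second assertion, the complement of the set in a suitable $u_k$ belongs to $\mathbb A$ by (Z). By $\Sigma_1$-collection, it is completely enumerated by some stage below $\kappa$. We may take that stage in $\mathbb H$. ∎

**Lemma 5.2.** *Let $\psi$ be a regular $\Delta^1_3$ norm on a $\Delta^1_3$ set.*

1. *Every class $\psi^{-1}(\xi)$ is $\Sigma^1_3({<}u_\omega)$.*
2. *For every $k$, the relation "$\xi<u_k$ and $\psi(x)=\xi$" is $\Sigma^1_3$ in basic ordinals.*

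*Proof.* We start with a Kunen–Martin tree. Let $S$ be a $\Sigma_1$-definable tree in $\mathbb A$ projecting to $\{(y,x):\psi(y)<\psi(x)\}$. Let $D$ be the tree whose nodes on level $m$ are the tuples $(s_0,\dots,s_m;t_1,\dots,t_m)$ with
$$s_i\in\omega^{m-i},\qquad t_i\in u_\omega^{m-i},\qquad (s_i,\,s_{i-1}\restriction(m-i),\,t_i)\in S\quad\text{for } i\ge1,$$
ordered by coordinatewise extension. A branch would give an infinite $\psi$-descending sequence. So $D$ is wellfounded, of some rank $\vartheta<\kappa$.

Let $D_x$ consist of the nodes with $s_0\subseteq x$. If $(y,x,f)\in[S]$, then
$$(\vec s;\vec t\,)\mapsto(x\restriction(m+1),\vec s;\ f\restriction m,\vec t\,)$$
embeds $D_y$ into $D_x$ minus its root. So $\psi(y)<\psi(x)$ implies $\mathrm{rank}\,D_y<\mathrm{rank}\,D_x$.

Let $\iota$ be the first injection of $\vartheta+1$ into $u_\omega$ in $\mathbb A$, and put $r(x)=\iota(\mathrm{rank}\,D_x)$. By (K), $r$ is $\Delta^1_3$. Also $r(x)=r(y)$ implies $\psi(x)=\psi(y)$. The class of $x_0$ is therefore
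$$\{x:\exists y\,(r(y)=r(x_0)\wedge\psi(y)=\psi(x))\}.$$
This proves (1).

For (2), let ${\prec}=\{(r(y),r(x)):\psi(y)<\psi(x)\}$, and write $\|\alpha\|$ for $\prec$-rank. Then $\|r(x)\|=\psi(x)$. The relation $\prec$ is $\Pi_1$ over $\mathbb A$. Its interpretations $\prec_\zeta$ in $L_\zeta[T_2]$ decrease with $\zeta<\kappa$ and have intersection $\prec$. Write $\|\alpha\|_\zeta$ for $\prec_\zeta$-rank, with value $\infty$ outside the wellfounded part. The relation $\|\alpha\|_\zeta\le\xi$ is $\Delta_1$.

We claim that for $\xi<\kappa$,
$$\|\alpha\|\le\xi\ \Longrightarrow\ \exists\zeta<\kappa\ \ \|\alpha\|_\zeta\le\xi.$$
Argue by induction on $\xi$. For each $\beta<u_\omega$ there is $\zeta$ such that $\beta\not\prec_\zeta\alpha$ or $\|\beta\|_\zeta<\xi$. By $\Sigma_1$-collection, one $\zeta$ works for all $\beta$. This proves the claim.

It follows that for all large $\zeta<\kappa$ and all $x$ in the domain of $\psi$,
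$$\psi(x)<u_k\iff\|r(x)\|_\zeta<u_k.$$
Indeed, if $\psi$ has length at most $u_k$, apply the claim and collection to all $\alpha<u_\omega$. Otherwise apply the claim to $r(x_0)$, where $\psi(x_0)=u_k$.

By Lemma 5.1, fix such a $\zeta$ in $\mathbb H$. For $\psi(x)<u_k$ put $r'(x)=\|r(x)\|_\zeta$. The graph of $r'$ is $\Sigma^1_3$ in basic ordinals, and $\psi(y)<\psi(x)$ implies $r'(y)<r'(x)$. The relation
$$E=\{(r'(y),r'(x)):\psi(y)<\psi(x)<u_k\}$$
is bounded, so it belongs to $\mathbb H$ by Lemma 5.1. So does its rank function. Since $\psi(x)$ is the $E$-rank of $r'(x)$, part (2) follows. ∎

**Proof of Theorem C.** Let $\lambda_j$ be the length of $\psi_j$. The set $\mathbb R\setminus M_1$ is nonempty and $\Sigma^1_3$, and $C$ is universal. So there is a $\Pi^0_1$ set $F$ such that $C_0=C\cap F$ is nonempty and has no member in $M_1$. Then it has none in $M_\infty$.

Call a relation on reals and ordinals $\Sigma^\psi$ if it has the form
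$$\exists z_1,\dots,z_l\in C\ \Big(\bigwedge_i\psi_{j_i}(z_i)=\eta_i\ \wedge\ B(\vec z,\,\cdot\,)\Big),$$
where $B$ is $\Sigma^1_3$ and $\vec j,\vec\eta$ are fixed. This class is closed under conjunction and under existential quantification over $\mathbb R$ and $u_\omega$. By Lemma 5.2(1), it is contained in $\Sigma^1_3({<}u_\omega)$. We prove the reverse inclusion in three steps.

*Step 1: $\sup_j\lambda_j\ge u_\omega$.* Suppose not. Then $\psi'(j,x)=\lambda_0+\dots+\lambda_{j-1}+\psi_j(x)$ is a regular $\Delta^1_3$ norm on $\omega\times C$ of length less than $u_\omega$. By Lemma 5.2 and (Z), the tree
$$\{(x\restriction m,\langle\psi'(j,x):j<m\rangle):x\in C_0,\ m<\omega\}$$
belongs to $M_\infty$. It projects to $C_0$, because $\vec\psi$ is a scale and $F$ is closed. By absoluteness of wellfoundedness, $C_0$ meets $M_\infty$. This is a contradiction.

*Step 2: every bounded lightface $\Pi^1_3$ set $P$ is $\Sigma^\psi$.* Let $A_j$ be the set of $x\in C_0$ for which
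$$(\psi_0(x),x(0),\dots,\psi_j(x),x(j))$$
is lexicographically least. Each $A_j$ is nonempty and $\Sigma^\psi$, and $A=\{(j,x):x\in A_j\}$ is $\Pi^1_3$. Let $x_\infty(j)$ be the common value of $x(j)$ for $x\in A_j$. By the scale property $x_\infty\in C_0$, so $x_\infty\notin M_\infty$.

Take a $\Pi^1_3$ norm $\phi$ on the disjoint union of $P$ and $A$. Let $\le_\Sigma$ be its $\Sigma^1_3$ comparison relation. Thus for $q\in\mathrm{dom}\,\phi$, we have $p\le_\Sigma q$ iff $p\in\mathrm{dom}\,\phi$ and $\phi(p)\le\phi(q)$.

Suppose every member of $A$ had norm at most that of some member of $P$. Then
$$A=\{(j,x):\exists\alpha\in P\ \ (j,x)\le_\Sigma\alpha\}.$$
By (Z), $P$ is $\Sigma^1_3({<}u_\omega)$. Hence so are $A$ and the graph of $x_\infty$. By (Z) again, $x_\infty\in M_\infty$, a contradiction.

So some $(j,x_0)\in A$ has norm above that of every member of $P$. For this $j$,
$$P=\{\alpha:\exists x\in A_j\ \ \alpha\le_\Sigma(j,x)\},$$
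which is $\Sigma^\psi$.

*Step 3: $\{\xi\}$ is $\Sigma^\psi$ for every $\xi<u_\omega$.* First let $\mu=\min S$ be basic, with $S$ in $\Sigma^1_3$. The set $P=\{\alpha:\forall\beta<\alpha\ \beta\notin S\}$ is bounded and $\Pi^1_3$. So $\{\mu\}=S\cap P$ is $\Sigma^\psi$ by Step 2. Therefore the relations in Lemma 5.2(2) are $\Sigma^\psi$.

Given any $\xi<u_\omega$, use Step 1 to choose $j,k$ with $\xi<\min(\lambda_j,u_k)$. Then $\alpha=\xi$ iff some $x\in\psi_j^{-1}(\xi)$ satisfies "$\alpha<u_k$ and $\psi_j(x)=\alpha$". This condition is $\Sigma^\psi$.

Step 3 gives $\Sigma^\psi=\Sigma^1_3({<}u_\omega)$. The sections in Theorem C are exactly the sets $\psi_j[B]$ with $B\subseteq C$ in $\Sigma^\psi$. A bounded section lies in $M_\infty$ by Lemma 5.2 and (Z). Conversely, let $a\in M_\infty$ be bounded, and choose $j$ with $a\subseteq\lambda_j$. Then $B=\psi_j^{-1}[a]$ is $\Sigma^1_3({<}u_\omega)$, hence $\Sigma^\psi$, and $a=\psi_j[B]$.

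Finally, suppose all $\lambda_j<u_\omega$. Each $O_{\vec j}$ is then bounded and $\Sigma^1_3({<}u_\omega)$, so $L_{u_\omega}[O_{\vec j}]\subseteq M_\infty|\delta$. The reverse inclusion for the union holds because every element of $M_\infty|\delta$ is coded by a bounded set of ordinals in $M_\infty$. ∎

**Proof of Theorem D(3).** Let $\vec\chi$ be a $\Delta^1_3$ scale on $C$ with $\Game({<}\omega^2\text{-}\Pi^1_1)$ norms, such as the Martin–Solovay scale. With $F$ as above, put $\epsilon(x)=0$ for $x\in F$ and $\epsilon(x)=1$ otherwise. Let $\psi_j$ be the regular norm given by the lexicographic order of
$$(\epsilon(x),\chi_0(x),x(0),\dots,\chi_j(x),x(j)).$$
Since $F$ is closed, $\vec\psi$ is a $\Delta^1_3$ scale. Its norms are $\Game({<}\omega^2\text{-}\Pi^1_1)$, because that class is closed under Boolean operations. Indeed, by Martin [8], it consists of the sets defined over $L[x]$ from $x$ and finitely many $u_i$.

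Define $A_j$ and $x_\infty$ from $\vec\chi$ as in Step 2. Then $\psi_j^{-1}(0)=A_j$, so
$$x_\infty(j)=l\iff(j,0,\ulcorner x(j)=l\urcorner)\in\mathcal O_{\vec\psi}.$$
Hence $x_\infty\in L_{u_\omega}[\mathcal O_{\vec\psi}]\setminus M_\infty$. ∎

## 6. The ordinal $\kappa_3^x$

The next lemma is a basis argument in the style of Gandy. For lowness at this level, see also [3, 7].

**Lemma 6.1.** *There are reals $x$ with $\kappa_3^x>\kappa$. For every real $z$ there is a real $y$ such that $\kappa_3^y=\kappa$ and $(u_n^+)^{L[y]}=(u_n^+)^{L[z]}$ for all $n\ge1$.*

*Proof.* Let $S\in\mathbb A$ be a tree projecting to $\mathbb R\setminus M_1$, with leftmost branch $(y_0,f_0)$.

Let $x$ code $y_0$ and a sequence of sharp codes for the values of $f_0$. Then the branch lies in $\mathbb A_x$. So the ranks of the nodes to its left have a bound $\beta<\kappa_3^x$. If $\beta<\kappa$, then $\mathbb A$ could recover the branch by taking, on each level, the leftmost node not of rank at most $\beta$. But $y_0\notin\mathbb A$. So $\kappa_3^x>\kappa$.

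The set of nodes below which $S$ is wellfounded is $\Sigma_1$ over $\mathbb A$. Hence $\kappa_3^y>\kappa$ implies $y_0\in\mathbb A_y$.

Let $B$ be the set of pairs $(y,v)$ such that every real of $\mathbb A_y$ is a column of $v$. By (K), $B$ is $\Sigma^1_3$. Every $y$ has such a $v$.

Put $\alpha=(u_1^+)^{L[z]}$. Make $z$, some $v$ with $(z,v)\in B$, and a witness to this $\Sigma^1_3$ fact generic over some $N\in\mathcal F$. By homogeneity, $\mathrm{Col}(\omega,\delta^N)$ forces over $N$ that
$$\exists(y,v)\in B\ \ (u_1^+)^{L[y]}=\alpha.$$
Since $y_0\notin N$, at least one of any two mutually generic extensions of $N$ omits $y_0$. Choose such an extension $N[g]$ with $g\in V$, and a witnessing pair $(y,v)$ in it.

By upward absoluteness, $(y,v)\in B$. So $\mathbb R\cap\mathbb A_y\subseteq N[g]$. Thus $y_0\notin\mathbb A_y$, and $\kappa_3^y=\kappa$. The equality $(u_1^+)^{L[y]}=(u_1^+)^{L[z]}$ transfers to every $u_n$ by indiscernibility in $L[y,z]$. ∎

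**Proof of Theorem D(2).** Section 3 relativizes verbatim to $M_1(x)$. So $u_{n+1}$ is a limit cardinal of $M_\infty(x)$, and
$$(u_n^+)^{M_\infty(x)}<u_{n+1}=\sup_{z\in\mathbb R}(u_n^+)^{L[z]}.$$
Taking a countable join, we find one $z$ with $(u_n^+)^{M_\infty(x)}<(u_n^+)^{L[z]}$ for all $n\ge1$. Take $y$ from Lemma 6.1. Since $L[y]\subseteq M_\infty(y)$,
$$(u_n^+)^{M_\infty(x)}<(u_n^+)^{L[y]}\le(u_n^+)^{M_\infty(y)}\qquad(n\ge1).\qquad∎$$

If $\kappa_3^x>\kappa_3$, the pair $(y,x)$ refutes the forward implication of Zhu's Conjecture 6.2, and the pair $(x,y)$ refutes the converse.
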